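\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem*{thmA}{Theorem~\ref{thm:strict}}
\newtheorem*{thmB}{Theorem~\ref{thm:strong}}
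\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Smoothing hyperbolic systems]{Smoothing hyperbolic systems:\\
Nuij's theorem for matrices and\\ persistent Jordan blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nuij proved that every hyperbolic polynomial is a limit of strictly hyperbolic
ones, and John showed that this can fail for systems. We determine exactly when
it holds. Among real hyperbolic $N\times N$ systems of order $m$ in $n$ space
variables, the strictly hyperbolic ones are dense if and only if $N=1$, or $n=1$,
or $n=2$ and $m\leq 2$. The strongly hyperbolic systems are dense in these cases
and also when $m=1$ and $N\leq 3$. In every other case we construct a hyperbolic
system with a Jordan block that no small hyperbolic perturbation removes.
\end{abstract}

\maketitle

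\section{Introduction}\label{sec:intro}

This paper is about approximating a hyperbolic system of partial differential
equations by systems with simple characteristics. By a \emph{system of type
$(N,n,m)$} we mean a principal symbol
\begin{equation}\label{eq:system}
P(\tau,\xi)\ =\ \tau^m I+\tau^{m-1}A_1(\xi)+\dots+A_m(\xi),
\end{equation}
where $A_j$ is an $N\times N$ matrix of real forms of degree $j$ in
$\xi=(\xi_1,\dots,\xi_n)$. The system is \emph{hyperbolic} if the roots $\tau$ of
$\det P(\tau,\xi)$ are real for all $\xi\in\R^n$, and \emph{strictly hyperbolic}
if they are also distinct for $\xi\neq 0$.

In 1968, Nuij showed that every hyperbolic scalar equation is a limit of strictly
hyperbolic ones \cite{Nuij}. His proof separates the roots with the operators
$f\mapsto f+s\xi_i\partial_\tau f$, which remain a standard tool in the study of
weakly hyperbolic equations. See, for example, \cite{CNR,ST}.

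John took up the same question for systems in 1977. He found a hyperbolic system
of type $(3,3,2)$ that is not a limit of strictly hyperbolic ones
\cite{John77,John78}. Lax then showed that there are no strictly hyperbolic
systems of type $(N,3,1)$ when $N\equiv 2 \bmod 4$ \cite{Lax82}. Friedland, Robbin
and Sylvester found all the types $(N,n,1)$ for which they exist \cite{FRS}.
H\"ormander and Nishitani proved that nondegenerate multiple characteristics
survive hyperbolic perturbations \cite{Hormander,Nishitani}. All of these
obstructions need $n\geq 3$. As far as we know, it has remained open for which
types Nuij's theorem holds, and in particular whether it holds in two space
variables. Our first theorem settles this.

\begin{thmA}
The strictly hyperbolic systems are dense among the hyperbolic systems of type
$(N,n,m)$ if and only if $N=1$, or $n=1$, or $n=2$ and $m\leq 2$.
\end{thmA}

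For $n=2$ and $m=1$, this says that every real pencil $\xi_1B_1+\xi_2B_2$ with
real eigenvalues is a limit of real pencils whose eigenvalues are real and
distinct for all $\xi\neq0$. For symmetric pencils this is the crossing rule of
von Neumann and Wigner \cite{vNW}, but a pencil with real eigenvalues need not be
symmetrizable \cite{Lax58}. Geometrically, $P$ is a determinantal representation
of a hyperbolic plane curve, which may be singular and nonreduced. Nuij's operator
smooths the real points of the curve, and the new curve has a symmetric
determinantal representation by the theorem of Helton and Vinnikov \cite{HV}. What
we need is a representation close to the given one. We obtain it by lifting Nuij's
operator to matrices over $\R(\xi_1/\xi_2)$ and showing that the poles of the lift
can be removed.

When multiple characteristics cannot be avoided, one may still hope to approximate
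by well-posed systems. A hyperbolic system is \emph{strongly hyperbolic} if its
symbol is uniformly diagonalizable, as in Definition~\ref{defn:strong}. For first
order systems this is equivalent to well-posedness of the Cauchy problem in $L^2$
\cite{KY,Strang}. The obstructions above allow the symbol to be diagonalizable, so
they do not rule out such an approximation. Our second theorem says when it is
always possible.

\begin{thmB}
The strongly hyperbolic systems are dense among the hyperbolic systems of type
$(N,n,m)$ if and only if $N=1$, or $n=1$, or $n=2$ and $m\leq 2$, or $m=1$ and
$N\leq 3$.
\end{thmB}

The counterexamples are explicit. For instance, the matrix
\begin{equation}\label{eq:four}
A(\xi)\ =\ \begin{pmatrix}
0&\xi_1&\xi_2&0\\ \xi_1-\xi_2&0&0&\xi_2\\ \xi_1+\xi_2&0&0&0\\ 0&0&0&\xi_3
\end{pmatrix}
\end{equation}
has the real eigenvalues $0$, $\pm\sqrt{\xi_1^2+\xi_2^2}$ and $\xi_3$, and no
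system near $\tau I-A(\xi)$ is strongly hyperbolic.

Section~\ref{sec:setup} recalls Nuij's operator and sets up the language of Higgs
fields. In Section~\ref{sec:plane} we prove density for $n=2$ and $m\leq 2$.
Section~\ref{sec:rigid} constructs the persistent Jordan blocks, and
Section~\ref{sec:three} treats first order systems of size at most three. The two
main theorems are assembled in Section~\ref{sec:main}, and
Section~\ref{sec:questions} lists some questions that remain.

\section{Hyperbolic systems and Higgs fields}\label{sec:setup}

The systems of a given type form a finite-dimensional real affine space, which
carries the Euclidean topology. The companion matrix of \eqref{eq:system} is
\[
M_P(\xi)\ =\ \begin{pmatrix}
0&I&&\\ &\ddots&\ddots&\\ &&0&I\\ -A_m&\cdots&-A_2&-A_1
\end{pmatrix}.
\]
Its characteristic polynomial is $\det P(\tau,\xi)$, and its eigenspace for an
eigenvalue $\tau$ is isomorphic to the kernel of $P(\tau,\xi)$.

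\begin{defn}\label{defn:strong}
A set of real matrices is \textbf{uniformly diagonalizable} if there is a constant
$c$ such that each member is diagonalized by a real matrix $S$ with
$\|S\|\,\|S^{-1}\|\leq c$. A system $P$ is \textbf{strongly hyperbolic} if
$\{M_P(\xi):|\xi|=1\}$ is uniformly diagonalizable.
\end{defn}

Since the unit sphere is compact, strict hyperbolicity is an open condition and
implies strong hyperbolicity. We call a system with $N=1$ a \emph{monic form}, and
we also count the constant $1$ as a monic form. Products and monic factors of
hyperbolic forms are hyperbolic. Monic factors of strictly hyperbolic forms are
strictly hyperbolic. For $s\in\R$ and a real linear form $\ell(\xi)$, put
\[
T_{s,\ell}f\ =\ f+s\,\ell\,\partial_\tau f.
\]

\begin{lem}[Nuij \cite{Nuij}]\label{lem:nuij}
Let $f$ be a hyperbolic monic form of degree $e$. Then $T_{s,\ell}f$ is
hyperbolic. Applying $e$ operators $T_{s,\xi_i}$ for each $i=1,\dots,n$, with
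arbitrary nonzero values of $s$, turns $f$ into a strictly hyperbolic form.
\end{lem}

Both statements are instances of Nuij's univariate lemma. If $q$ is real-rooted
and $s\neq0$, then $q+sq'$ is real-rooted, and each of its roots of multiplicity
$k\geq2$ is a root of $q$ of multiplicity $k+1$.

The case of one space variable is elementary.

\begin{prop}\label{prop:line}
Every hyperbolic system of type $(N,1,m)$ is a limit of strictly hyperbolic ones.
\end{prop}

\begin{proof}
Triangularize $M_P(1)$ over $\R$ and perturb the diagonal. This gives a nearby
matrix $M$ with distinct real eigenvalues. Let $R=(I,0,\dots,0)$, and let $S$ be
the matrix with block rows $R,RM,\dots,RM^{m-1}$. Then $S$ is close to the
identity, and $SMS^{-1}$ is a block companion matrix. It equals $M_{P'}(1)$ for a
strictly hyperbolic system $P'$ close to $P$.
\end{proof}

For the rest of this section and all of the next, we take $n=2$ and use the
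language of spectral curves \cite{BNR}. Let $K=\R(x)$ be the function field of
$\P^1_\R$, and dehomogenize forms by setting $(\xi_1,\xi_2)=(x,1)$. A monic form
becomes a monic polynomial in $K[\tau]$. By Gauss's lemma and a comparison of
degrees, its monic factors in $K[\tau]$ are again monic forms.

For a closed point $p$ of $\P^1_\R$, real or not, let $\OO_p\subset K$ be its
local ring. Put $\eps_\infty=1/x$, and $\eps_p=1$ for $p\neq\infty$. Then
$\eps_p\ell\in\OO_p$ for every linear form $\ell$. We describe a vector bundle $E$
on $\P^1_\R$ by its generic fiber $V$, a vector space over $K$, and its stalks
$E_p\subset V$. The subring of $\End V$ that preserves $E_p$ is denoted
$\End E_p$.

\begin{defn}
A \textbf{Higgs field} on $E$ is an element $\varphi\in\End V$ with
$\eps_p\varphi\in\End E_p$ for all $p$, that is, a map $E\to E\otimes\OO(1)$. Its
characteristic polynomial $\chi_\varphi=\det(\tau-\varphi)$ is a monic form. We
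call $\varphi$ \textbf{hyperbolic} or \textbf{strictly hyperbolic} if
$\chi_\varphi$ is.
\end{defn}

Every bundle on $\P^1_\R$ splits as $\bigoplus_i\OO(a_i)$ \cite{HM}. A Higgs field
is then a matrix whose $(i,j)$ entry is a binary form of degree $a_i-a_j+1$, so
the Higgs fields on $E$ form a finite-dimensional real vector space. The companion
matrix $M_P$ is a Higgs field on
$\OO^N\oplus\OO(1)^N\oplus\dots\oplus\OO(m-1)^N$.

Call $E$ \emph{balanced} if $|a_i-a_j|\leq1$ for all $i,j$. In that case
$H^1(\P^1,\End E)=0$, which we use in the following form.

\begin{lem}\label{lem:H1}
Let $E$ be balanced. Suppose $X_p\in\End V$ is given for each $p$, and
$X_p\in\End E_p$ for all but finitely many $p$. Then there is an $X\in\End V$ with
$X-X_p\in\End E_p$ for all $p$.
\end{lem}

\begin{proof}
Work entry by entry. Partial fractions give a rational function with the required
polar parts at all finite points. Adding a polynomial prescribes its class modulo
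$x^{-1}\OO_\infty$. This suffices, because the $(i,j)$ entry of $\End E_\infty$ is
$x^{a_i-a_j}\OO_\infty\supseteq x^{-1}\OO_\infty$.
\end{proof}

\section{Smoothing in two space variables}\label{sec:plane}

The goal of this section is the following theorem.

\begin{thm}\label{thm:higgs}
On a balanced bundle, every hyperbolic Higgs field is a limit of strictly
hyperbolic Higgs fields.
\end{thm}

We perturb $\varphi$ in directions $\psi\in\End V$ that may have poles, as long as
each pole can be removed by a change of basis that is the identity at $s=0$.

\begin{defn}\label{defn:admissible}
Let $\varphi$ be a Higgs field on $E$. An element $\psi\in\End V$ is
\textbf{admissible} for $(E,\varphi)$ if for every $p$ there is a formal series
$g_p\in I+s\,(\End V)[[s]]$ such that
\[
\eps_p\,g_p(\varphi+s\psi)g_p^{-1}\ \in\ (\End E_p)[[s]].
\]
\end{defn}

On a balanced bundle, all the poles can then be removed at once.

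\begin{lem}\label{lem:patch}
Let $E$ be balanced and let $\psi$ be admissible for $(E,\varphi)$. Then there is
a continuous family of Higgs fields $\varphi(s)$ on $E$, defined for real $s$ near
$0$, with $\varphi(0)=\varphi$ and $\chi_{\varphi(s)}=\det(\tau-\varphi-s\psi)$.
\end{lem}

\begin{proof}
We may take $g_p=I$ for all but finitely many $p$. We first construct
$g\in I+s(\End V)[[s]]$ with $gg_p^{-1}\in(\End E_p)[[s]]$ for all $p$. Start with
$g^{(1)}=I$. Suppose that $g^{(k)}$ has degree less than $k$ in $s$ and satisfies
the condition modulo $s^k$. Let $X_p$ be the coefficient of $s^k$ in
$g^{(k)}g_p^{-1}$, which is zero for all but finitely many $p$. With $X$ as in
Lemma~\ref{lem:H1}, the polynomial $g^{(k+1)}=g^{(k)}-s^kX$ satisfies the
condition modulo $s^{k+1}$. Let $g$ be the limit.

The series $gg_p^{-1}$ has constant term $I$, so it is a unit in
$(\End E_p)[[s]]$. Hence $\Phi=g(\varphi+s\psi)g^{-1}$ satisfies
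$\eps_p\Phi\in(\End E_p)[[s]]$ for every $p$. So $\Phi$ is a formal curve through
$\varphi$ in the finite-dimensional space of Higgs fields, and
\[
\det(\tau-\Phi)\ =\ \det(\tau-\varphi-s\psi).
\]
This is a finite system of real polynomial equations in $s$ and the coordinates of
$\Phi$. By Artin's approximation theorem \cite[Theorem~1.2]{Artin}, if such a
system has a formal solution, then it has a convergent real solution with the same
constant term. This solution is $\varphi(s)$.
\end{proof}

Next we lift Nuij's operator. For a diagonal matrix with characteristic polynomial
$q$, the polynomial $q+sq'$ is obtained by subtracting $s$ times the all-ones
matrix, as observed by Kurdyka and Paunescu \cite{KP}. Over $K$, the role of the
all-ones matrix is played by the trace. Traces and lattices over $\R[x]$ were used
by Hanselka to construct symmetric representations \cite{Hanselka}.

\begin{lem}\label{lem:lift}
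Let $\varphi$ be a Higgs field on any bundle $E$. Suppose that $f(\varphi)=0$ and
$\chi_\varphi=f^r$ for a squarefree monic form $f$. Then for each linear form
$\ell$ there is an admissible $\psi$ with
\[
\det(\tau-\varphi-s\psi)\ =\ (T_{s,\ell}f)^r.
\]
\end{lem}

\begin{proof}
The algebra $B=K[\tau]/(f)$ is a product of fields. Through $\varphi$, the space
$V$ is a $B$-module of dimension $r$ over each of these fields, so we may identify
$V$ with $B^r$. Let $y\in\End_K B$ be multiplication by the class of $\tau$, and
define $\theta\in\End_KB$ by $\theta(b)=\Tr_{B/K}(b)\cdot1$. Since $\theta$ has
rank one,
\[
\det(\tau-y+s\ell\theta)\ =\ f\cdot\bigl(1+s\ell\,\tr (\tau-y)^{-1}\bigr)
\ =\ f+s\ell\,\partial_\tau f.
\]
Let $\psi$ act as $-\ell\theta$ on each summand of $B^r$. It gives the stated
determinant, and it remains to show that it is admissible.

Fix $p$, and let $B_p$ be the integral closure of $\OO_p$ in $B$. It is a finite
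product of semilocal Dedekind domains, hence of principal ideal domains, and
$\Tr_{B/K}(B_p)\subseteq\OO_p$. The $B_p$-module $B_pE_p\subset V$ is finitely
generated and spans $V$, so it is free of rank $r$.

We claim that it has a basis $u_1,\dots,u_r$ contained in $E_p$. Take a basis
$(w_j)$ of $E_p$ over $\OO_p$, and put $u_i=\sum_jc_{ij}w_j$ with $c_{ij}\in\R$.
The determinant of $u_1,\dots,u_r$ in a basis of $B_pE_p$ is a polynomial in the
$c_{ij}$. It is nonzero modulo each maximal ideal of $B_p$, because the $w_j$
generate $B_pE_p$. There are finitely many maximal ideals, each with residue field
$\R$ or $\C$. So the determinant is a unit for generic real $c_{ij}$, which proves
the claim.

Let $G\in\GL_r(B)$ send the standard basis to $u_1,\dots,u_r$. Then $G$ commutes
with $\varphi$, and
\[
G\psi G^{-1}\Bigl(\sum_i b_iu_i\Bigr)\ =\ -\ell\sum_i\Tr_{B/K}(b_i)\,u_i.
\]
For an element of $E_p$, all the $b_i$ lie in $B_p$. Therefore
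$\eps_pG\psi G^{-1}\in\End E_p$.

Finally, we replace $G$ by a series with constant term $I$. Write the entries of
$G$ as $G_{ij}(y)$ with $G_{ij}\in K[\tau]$, and let $G(s)$ be the block matrix
with entries $G_{ij}(y-s\ell\theta)$. Then $G(0)=G$, and $G(s)$ commutes with
$\varphi+s\psi$. The series $g_p=G\cdot G(s)^{-1}$ has constant term $I$ and
satisfies $g_p(\varphi+s\psi)g_p^{-1}=\varphi+sG\psi G^{-1}$.
\end{proof}

The next lemma lets us perturb one factor of $\chi_\varphi$ at a time. The linear
algebra behind case (a) is that of induced conjugacy classes \cite{LS}.

\begin{lem}\label{lem:extend}
Let $\varphi$ be a Higgs field on $E$, let $f$ be a monic form, and put
$W=\ker f(\varphi)$. Let $F\subseteq E$ be the subbundle with stalks $E_p\cap W$,
and let $\alpha$ and $\gamma$ be the maps induced by $\varphi$ on $W$ and $V/W$.
Suppose that $\psi_0\in\End W$ satisfies one of the following:
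\begin{itemize}
\item[(a)] $\psi_0=\ell I$ for a linear form $\ell$;
\item[(b)] $\psi_0$ is admissible for $(F,\alpha)$, and $\chi_\alpha$ is coprime
to $\chi_\gamma$.
\end{itemize}
Then there is a $\psi$, admissible for $(E,\varphi)$, with
$\det(\tau-\varphi-s\psi)=\det(\tau-\alpha-s\psi_0)\cdot\chi_\gamma$.
\end{lem}

\begin{proof}
Let $\psi\colon V\to W$ be any linear extension of $\psi_0$. It gives the stated
determinant. Fix $p$. Since $E_p/F_p$ is torsion-free, there is a complement $W'$
of $W$ with $E_p=F_p\oplus(E_p\cap W')$. In this decomposition
\[
\varphi+s\psi\ =\ \begin{pmatrix}\alpha+s\psi_0&\beta+s\eta\\0&\gamma\end{pmatrix},
\]
where $\eps_p\alpha$, $\eps_p\beta$ and $\eps_p\gamma$ are regular at $p$.

In case (b), conjugate by the series that Definition~\ref{defn:admissible}
provides on $W$. The top row becomes $(\alpha(s),\beta(s))$, where
$\eps_p\alpha(s)$ is regular at $p$, $\alpha(0)=\alpha$ and $\beta(0)=\beta$.
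Conjugating further by
$\left(\begin{smallmatrix}I&Y\\0&I\end{smallmatrix}\right)$ adds
$Y\gamma-\alpha(s)Y$ to $\beta(s)$. The map $Y\mapsto Y\gamma-\alpha Y$ is
invertible because $\chi_\alpha$ and $\chi_\gamma$ are coprime. So some series $Y$
without constant term turns $\beta(s)$ into $\beta$, as required.

In case (a), we look for
$g_p=\left(\begin{smallmatrix}I+Z&Y\\0&I\end{smallmatrix}\right)$, where $Y$ and
$Z$ are series without constant term and $Z$ commutes with $\alpha$. It conjugates
$\varphi+s\psi$ to
$\left(\begin{smallmatrix}\alpha+s\ell&\beta\\0&\gamma\end{smallmatrix}\right)$
exactly when
\[
Z\beta+Y\gamma-\alpha Y\ =\ s\,(\ell Y-\eta-Z\eta).
\]
This can be solved order by order in $s$, provided that the linear map
$(Y,Z)\mapsto Z\beta+Y\gamma-\alpha Y$, with $Z$ in the centralizer of $\alpha$,
is onto $\Hom(W',W)$.

To see that it is, let $J\in\Hom(W,W')$ be orthogonal to its image under the trace
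pairing. Varying $Y$ gives $\gamma J=J\alpha$. Varying $Z$ shows that $\beta J$ is
orthogonal to the centralizer of $\alpha$, so $\beta J=\alpha U-U\alpha$ for some
$U\in\End W$. The map $j=(-U,J)\colon W\to W\oplus W'$ then satisfies
$\varphi j=j\alpha$. Hence $f(\varphi)j=jf(\alpha)=0$. So the image of $j$ lies in
$W$, which means that $J=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higgs}]
Let $\UU$ be a nonempty relatively open subset of the set of hyperbolic Higgs
fields. We must find a strictly hyperbolic field in $\UU$. Let $\delta(\varphi)$
be the number of distinct roots of $\chi_\varphi$ in an algebraic closure of $K$.
It is the rank of the Hankel matrix $(\tr\varphi^{i+j})_{0\leq i,j<\dim V}$, so it
is lower semicontinuous in $\varphi$. Passing to the subset of $\UU$ where
$\delta$ is largest, we may assume that $\delta$ is constant on $\UU$.

We use Lemma~\ref{lem:patch} in the following way. Suppose that $\varphi\in\UU$,
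that $\psi$ is admissible, and that $\det(\tau-\varphi-s\psi)$ is hyperbolic for
small $s$. Then for small $s$ this form is the characteristic polynomial of an
element of $\UU$.

\smallskip
\emph{Step 1. Every $\varphi\in\UU$ has a squarefree minimal polynomial over $K$.}
Suppose that $f^2$ divides the minimal polynomial, with $f$ irreducible. In the
notation of Lemma~\ref{lem:extend}, we have $\chi_\alpha=f^r$ with $r\geq1$, and
$f$ divides $\chi_\gamma$. So $\chi_\gamma$ already has $\delta(\varphi)$ distinct
roots. Case (a) of that lemma, with $\ell=\xi_2$, produces the hyperbolic forms
$f(\tau-s\xi_2,\xi)^r\chi_\gamma$. For all but finitely many $s$ they have more
than $\delta(\varphi)$ distinct roots, a contradiction.

\smallskip
\emph{Step 2. Let $\varphi\in\UU$ and $\chi_\varphi=f^rh$, with $f$ squarefree and
coprime to $h$. Then some element of $\UU$ has characteristic polynomial
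$\tilde f^{\,r}h$, with $\tilde f$ strictly hyperbolic and coprime to $h$.}
By Step~1, the space $W=\ker f(\varphi)$ gives $\chi_\alpha=f^r$ and
$\chi_\gamma=h$. Apply Lemma~\ref{lem:lift} to $(F,\alpha)$, and then
Lemma~\ref{lem:extend}(b). The resulting form $(T_{s,\ell}f)^rh$ is hyperbolic by
Lemma~\ref{lem:nuij}, so for small $s\neq0$ it comes from an element of $\UU$. For
small $s$, the form $T_{s,\ell}f$ is still squarefree and coprime to $h$, so the
process can be repeated. We do it $\deg f$ times with $\ell=\xi_1$ and $\deg f$
times with $\ell=\xi_2$. By Lemma~\ref{lem:nuij}, the final factor $\tilde f$ is
strictly hyperbolic.

\smallskip
\emph{Step 3. For every $\varphi\in\UU$, the form $\chi_\varphi$ is squarefree.}
Otherwise $\chi_\varphi=f^rh$, where $r\geq2$ and $f$ is irreducible and coprime
to $h$. By Step~2 we may assume that $f$ is strictly hyperbolic. After moving
factors into $h$, it is again irreducible. As before, $W=\ker f(\varphi)$ gives
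$\chi_\alpha=f^r$ and $\chi_\gamma=h$.

Split $F$ into line bundles, and let $\pi$ be the projection onto one of them.
Then $\psi_0=\xi_2\pi$ is a Higgs field on $F$, so it is admissible. Every root of
$f$ is an eigenvalue of $\alpha$ with an $r$-dimensional eigenspace, and $\psi_0$
has rank one. Therefore
\[
\det(\tau-\alpha-s\psi_0)\ =\ f^{r-1}f_s,
\]
where $f_s$ is a monic form that depends continuously on $s$, and $f_0=f$. Since
$\tr\psi_0\neq0$, we have $f_s\neq f$ for $s\neq0$. As $f$ is irreducible and has
the same degree as $f_s$, the two are coprime. For small $s$, the form $f_s$ is
also strictly hyperbolic and coprime to $h$. By Lemma~\ref{lem:extend}(b), some
element of $\UU$ has characteristic polynomial $f^{r-1}f_sh$. It has more than
$\delta(\varphi)$ distinct roots, a contradiction.

\smallskip
By Step~3, we can apply Step~2 with $f=\chi_\varphi$, $r=1$ and $h=1$. This gives
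a strictly hyperbolic element of $\UU$.
\end{proof}

\begin{cor}\label{cor:plane}
For $m\leq2$, every hyperbolic system of type $(N,2,m)$ is a limit of strictly
hyperbolic ones.
\end{cor}

\begin{proof}
For $m=1$, the systems are exactly the Higgs fields on $\OO^N$. For $m=2$, the
matrix $M_P$ is a Higgs field on the balanced bundle $\OO^N\oplus\OO(1)^N$. Let
$\varphi=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ be a strictly
hyperbolic Higgs field close to it. The block $a$ is a small matrix of linear
forms, and $b$ is a constant matrix close to $I$. So
$S=\left(\begin{smallmatrix}I&0\\a&b\end{smallmatrix}\right)$ is an automorphism
of the bundle close to the identity. The first block row of $S\varphi S^{-1}$ is
$(0,I)$. Hence it is the companion matrix of a strictly hyperbolic system close
to $P$.
\end{proof}

For $m\geq3$ the bundle that carries $M_P$ is not balanced. The next section shows
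that the conclusion of Corollary~\ref{cor:plane} then fails for every $N\geq2$.

\section{Rigid triangular systems}\label{sec:rigid}

Throughout this section $n\geq2$. We prove the following theorem.

\begin{thm}\label{thm:jordan}
Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $N\geq2$, $n\geq2$ and $m\geq3$;
\item[(b)] $N\geq2$, $n\geq3$ and $m=2$;
\item[(c)] $N\geq4$, $n\geq3$ and $m=1$.
\end{itemize}
Then there is a hyperbolic system $P$ of type $(N,n,m)$ such that, for every
hyperbolic system $P'$ near $P$, the matrix $M_{P'}(\xi)$ is not diagonalizable
for some unit vector $\xi\in\R^n$.
\end{thm}

Write $N=N_1+N_2$ with $N_1,N_2\geq1$, and write a system in block form as
\[
\begin{pmatrix}P_1&C\\ \Gamma&P_2\end{pmatrix},\qquad f_i=\det P_i.
\]
The block $\Gamma$ ranges over the space $\GG$ of $N_2\times N_1$ matrices of
forms of degree $m$ with no $\tau^m$ term. The determinant of the system is
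\begin{equation}\label{eq:expansion}
f_1f_2-\tr\bigl(\adj(P_2)\,\Gamma\,\adj(P_1)\,C\bigr)
+(\text{terms of degree at least two in }\Gamma).
\end{equation}

Let $P$ be a \emph{triangular} system, meaning that its lower left block is zero.
A \emph{crossing} of $P$ is a real point $p=(\tau,\xi)$ with $\xi\neq0$ at which
$f_1=f_2=0$, the product $\partial_\tau f_1\,\partial_\tau f_2$ is nonzero, and
$\nabla f_1$ and $\nabla f_2$ are linearly independent. By the implicit function
theorem, a small perturbation of $P_1$ and $P_2$ has a crossing close to $p$. To
each crossing we attach the linear functional
\[
w_p(\Gamma)\ =\ \Bigl(\partial_\tau f_1\cdot\partial_\tau f_2\cdot
\tr\bigl(\adj(P_2)\,\Gamma\,\adj(P_1)\,C\bigr)\Bigr)(p)
\]
on $\GG$. It vanishes on the subspace
\[
\TT\ =\ \{XP_1-P_2X\ :\ X\in\R^{N_2\times N_1}\}\ \subset\ \GG.
\]
Fix a complement $\Sc$ of $\TT$ in $\GG$. It is nonzero, since
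$\dim\GG\geq nN_1N_2>\dim\TT$.

\begin{defn}
A triangular hyperbolic system $P$ is \textbf{rigid} if every $\Gamma\in\GG$ that
satisfies $w_p(\Gamma)\geq0$ at all crossings $p$ belongs to $\TT$.
\end{defn}

\begin{prop}\label{prop:rigid}
Let $P$ be rigid. Then every hyperbolic system $P'$ near $P$ is conjugate to a
triangular system by a constant matrix, and $M_{P'}(\xi)$ is not diagonalizable
for some unit vector $\xi$.
\end{prop}

\begin{proof}
Let $P^{(k)}\to P$ be a sequence of hyperbolic systems. It suffices to prove both
claims for large $k$. Conjugation by
$\left(\begin{smallmatrix}I&0\\X&I\end{smallmatrix}\right)$ replaces the lower
left block $\Gamma$ of a system by $\Gamma+XP_1-P_2X-XCX$. At the system $P$ and
$X=0$, the derivative of this expression in $X$ maps onto $\TT$. By the implicit
function theorem, after conjugating by matrices that tend to $I$, we may assume
that the lower left block $\Gamma_k$ of $P^{(k)}$ lies in $\Sc$.

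Suppose that $\Gamma_k\neq0$ for infinitely many $k$. Put
$t_k=\|\Gamma_k\|^{1/2}$, and pass to a subsequence along which $\Gamma_k/t_k^2$
tends to a unit vector $\Gamma\in\Sc$. Let $p$ be a crossing of $P$, and choose
crossings $p_k=(\tau_k,\xi^{(k)})\to p$ of the diagonal blocks of $P^{(k)}$. By
\eqref{eq:expansion}, the real-rooted polynomials
\[
\mu\ \longmapsto\ t_k^{-2}\det P^{(k)}(\tau_k+t_k\mu,\ \xi^{(k)})
\]
converge to $a\mu^2-b$, where $a=(\partial_\tau f_1\,\partial_\tau f_2)(p)\neq0$
and $b=\tr(\adj(P_2)\,\Gamma\adj(P_1)\,C)(p)$. By Hurwitz's theorem the limit is
real-rooted, so $w_p(\Gamma)=ab\geq0$. This holds at every crossing, so rigidity
gives $\Gamma\in\TT\cap\Sc=0$. This contradiction shows that $\Gamma_k=0$ for
large $k$.

Since $\Sc\neq0$, rigidity also provides a crossing $p$ with $w_p\neq0$. The
matrix $\adj(P_1)\,C\adj(P_2)$ is then nonzero at $p$. Up to sign, it is the upper
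right block of $\adj P$. So $\adj P^{(k)}$ is nonzero at $p_k$ for large $k$, and
the kernel of $P^{(k)}(p_k)$ is a line. But $\tau_k$ is a double root of
$\det P^{(k)}(\tau,\xi^{(k)})$, so the companion matrix is not diagonalizable at
$\xi^{(k)}$. By homogeneity, we may rescale $p_k$ so that $|\xi^{(k)}|=1$.
\end{proof}

Adding diagonal blocks to a rigid system creates new directions of perturbation,
so passing to larger sizes needs an argument.

\begin{prop}\label{prop:larger}
Suppose that there is a rigid system with block sizes $(N_1,1)$. Then for every
$k\geq1$ there is a rigid system with block sizes $(N_1,k)$ and the same $n$
and $m$.
\end{prop}

\begin{proof}
By compactness, there are finitely many crossings $p_1,\dots,p_q$ such that every
unit vector $\Gamma\in\Sc$ has $w_{p_i}(\Gamma)<0$ for some $i$. Choose a linear
form $\ell(\xi)$ that vanishes at none of them. Replace the scalar block $f_2$ by
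the hyperbolic form $f^\eps=f_2(\tau-\eps\ell(\xi),\xi)$, and mark the resulting
objects with a superscript $\eps$.

For small $\eps$ we have $\Sc+\TT^\eps=\GG$. There are also crossings $p_i^\eps$
near $p_i$ such that, for every unit vector of $\Sc$, one of the corresponding
functionals $w_i^\eps$ is negative on it. These functionals vanish on $\TT^\eps$.
Hence
\begin{equation}\label{eq:eps}
w_i^\eps(\Gamma)\geq0\ \text{ for all }i\quad\Longrightarrow\quad\Gamma\in\TT^\eps.
\end{equation}
Moreover, $\ell$ and $\partial_\tau f_2$ do not vanish near $p_i$, so
$f^{\eps'}(p_i^\eps)\neq0$ for small $\eps'\neq\eps$.

Take distinct small numbers $\eps_1,\dots,\eps_k$. Consider the triangular system
with diagonal blocks $P_1$ and $\diag(f^{\eps_1},\dots,f^{\eps_k})$ and upper
right block $(C,\dots,C)$. Each point $p=p_i^{\eps_j}$ is a crossing of this
system. If $\Gamma$ has rows $\Gamma_1,\dots,\Gamma_k$, then
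\[
w_p(\Gamma)\ =\ \Bigl(\prod_{l\neq j}f^{\eps_l}(p)\Bigr)^2\,w_i^{\eps_j}(\Gamma_j).
\]
If all these numbers are nonnegative, then \eqref{eq:eps} gives
$\Gamma_j=X_jP_1-f^{\eps_j}X_j$ for constant rows $X_j$. So the new system is
rigid.
\end{proof}

We now give three rigid systems. In each case, $\Gamma\in\GG$ is assumed to
satisfy $w_p(\Gamma)\geq0$ at all crossings, and we show that $\Gamma\in\TT$.

\begin{example}[$N=2$, $n=2$, $m\geq3$]\label{ex:grid}
Let
\[
P_1=\prod_{i=1}^m\Bigl(\tau-\frac{\xi_1}{i}\Bigr),\qquad
P_2=\prod_{j=1}^m\Bigl(\tau-\frac{\xi_2}{j}\Bigr),\qquad C=\xi_1^m.
\]
The points $(1,i,j)$ with $1\leq i,j\leq m$ are crossings. There $C>0$, and
$\partial_\tau P_1\,\partial_\tau P_2$ has sign $(-1)^{i+j}$. So
$(-1)^{i+j}\Gamma(1,i,j)\geq0$. On the other hand, we have the Cayley--Bacharach
relation
\[
\sum_{i,j=1}^m(-1)^{i+j}\binom{m-1}{i-1}\binom{m-1}{j-1}\,\Gamma(1,i,j)\ =\ 0,
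\]
because the left side is a finite difference of order $2m-2>m$. Thus $\Gamma$
vanishes at all the points $(1,i,j)$.

Choose $a,b\in\R$ so that $\Gamma-aP_1-bP_2$ has no $\xi_1^m$ or $\xi_2^m$ term.
At $\tau=1$, this polynomial has degree less than $m$ in each variable and
vanishes on an $m\times m$ grid, so it is zero. The coefficient of $\tau^m$ gives
$b=-a$, so $\Gamma\in\TT$.
\end{example}

\begin{example}[$N=2$, $n=3$, $m=2$]\label{ex:lines}
Take $P_1$ and $P_2$ as above with $m=2$, and let $C=\xi_3(\xi_3-\tau)$. The
points $(1,i,j,z)$ with $i,j\in\{1,2\}$ and $z\in\R$ are crossings, so
\[
(-1)^{i+j}\,z(z-1)\,\Gamma(1,i,j,z)\ \geq\ 0.
\]
This forces $\Gamma(1,i,j,z)=c\,z(z-1)$, where $c$ is the coefficient of $\xi_3^2$
in $\Gamma$. Both signs $(-1)^{i+j}$ occur, so $c=0$. Write
$\Gamma=\Gamma_0+\xi_3\Gamma_1$, with $\Gamma_0$ and $\Gamma_1$ independent of
$\xi_3$. Both vanish at the four points $(1,i,j)$. Hence the linear form
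$\Gamma_1$ is zero, and $\Gamma_0\in\TT$ by the last paragraph of
Example~\ref{ex:grid}.
\end{example}

\begin{example}[$N=4$, $n=3$, $m=1$]\label{ex:four}
Let $P=\tau I-A(\xi)$, with $A$ as in \eqref{eq:four} and block sizes $(3,1)$. Put
\[
u=(\xi_1,\xi_2),\qquad v=(\xi_1-\xi_2,\ \xi_1+\xi_2),\qquad
\rho=\sqrt{\xi_1^2+\xi_2^2},
\]
and write $(a,b)^\perp=(-b,a)$. Then $u\cdot v=\rho^2$. The upper left block
$A'=\left(\begin{smallmatrix}0&u^T\\v&0\end{smallmatrix}\right)$ of $A$ has
eigenvalues $\lambda=0,\pm\rho$. The points $(\lambda,\xi_1,\xi_2,\lambda)$ with
$\rho\neq0$ are crossings. At such a point
$\adj P_1=\partial_\tau f_1\cdot\Pi_\lambda$, where $\Pi_\lambda$ is the spectral
projection of $A'$. So $\Gamma\,\Pi_\lambda C\geq0$, where $C=-(0,\xi_2,0)^T$.

The space $\TT$ consists of the rows $X(\xi_3I-A')$. Subtracting one of them, we
may assume that $\Gamma$ does not involve $\xi_3$. Write
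$\Gamma=-(\gamma_0,\gamma)$, where $\gamma_0$ is a linear form and $\gamma$ is a
pair of linear forms in $\xi_1,\xi_2$.

For $\lambda=\pm\rho$, the right and left eigenvectors of $A'$ are $(\lambda,v)$
and $(\lambda,u)$, with inner product $2\rho^2$. For $\lambda=0$, they are
$(0,u^\perp)$ and $(0,v^\perp)$, with inner product $\rho^2$. The inequalities
become
\[
(\pm\rho\,\gamma_0+\gamma\cdot v)\,\xi_1\xi_2\ \geq\ 0
\qquad\text{and}\qquad
(\gamma\cdot u^\perp)\,\xi_2(\xi_1+\xi_2)\ \leq\ 0.
\]
In each of them, the first factor must vanish where the rest changes sign. Hence
$\gamma_0=0$, and there are real numbers $a$ and $b$ with
\[
\gamma\cdot v=a\,\xi_1\xi_2\qquad\text{and}\qquad
\gamma\cdot u^\perp=b\,\xi_2(\xi_1+\xi_2).
\]
At the complex point $(\xi_1,\xi_2)=(1,i)$ we have $v=(1+i)u^\perp$. This gives
$ai=bi(1+i)^2=-2b$, so $a=b=0$. Since $\det(v,u^\perp)=\rho^2$, we conclude that
$\gamma=0$.
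\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:jordan}]
Examples~\ref{ex:grid}, \ref{ex:lines} and \ref{ex:four} are rigid and have
$N_2=1$. Propositions~\ref{prop:larger} and \ref{prop:rigid} then prove (a), (b)
and (c) for the smallest value of $n$. For larger $n$, use the same system,
independent of the new variables. Setting those variables to zero in a nearby
hyperbolic system brings us back to the case already proved.
\end{proof}

\section{First order systems of small size}\label{sec:three}

This section shows that the bound $N\geq4$ in Theorem~\ref{thm:jordan}(c) is
sharp. The strongly hyperbolic first order systems of size two were described by
Strang \cite{Strang}, and those of size three by Oshime \cite{Oshime}. We need
their closure, and we argue directly.

\begin{thm}\label{thm:three}
Let $N\in\{2,3\}$. Every hyperbolic system of type $(N,n,1)$ is a limit of
strongly hyperbolic ones. If $n\geq3$, then none is strictly hyperbolic.
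\end{thm}

A \emph{hyperbolic space} is a linear space $W$ of real $N\times N$ matrices that
contains $I$ and whose elements have only real eigenvalues. We call $W$
\emph{good} if it is a limit, in the Grassmannian, of uniformly diagonalizable
hyperbolic spaces. Goodness is preserved by conjugation, by transposition, by
limits, and by passing to subspaces that contain $I$.

A hyperbolic system $\tau I-A(\xi)$ defines the hyperbolic space
$W=\R I+A(\R^n)$. If $W$ is good, then projecting $A$ orthogonally onto the
approximating spaces shows that the system is a limit of strongly hyperbolic ones.
By Proposition~\ref{prop:line} and Corollary~\ref{cor:plane}, every hyperbolic
space of dimension at most three is good.

We recall the case $N=2$. The form $\tr A^2$ has signature $(2,1)$ on traceless
matrices and is nonnegative on $W$. So the traceless part of $W$ has dimension at
most two. If it is a plane, then its orthogonal complement is spanned by a matrix
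conjugate to $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ or
$\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. Write $\EE_{ij}$ for
the matrix units. Up to conjugation, the traceless part of $W$ is therefore one of
the following:
\begin{itemize}
\item[(i)] zero;
\item[(ii)] the line spanned by $\diag(1,-1)$;
\item[(iii)] the plane of traceless symmetric matrices;
\item[(iv)] a space of upper triangular matrices that contains $\EE_{12}$.
\end{itemize}

In the next three lemmas, $W$ is a hyperbolic space with $N=3$. We call it
\emph{reducible} if its elements have a common invariant line or plane in $\R^3$.

\begin{lem}\label{lem:reducible}
If $W$ is reducible, then it is good.
\end{lem}

\begin{proof}
By the list above, a conjugate of $W$ consists of block upper triangular matrices
with symmetric diagonal blocks. For $i<j$, fill the block $(j,i)$ with
$\eps^{2(j-i)}$ times the transpose of the block $(i,j)$. For $\eps\neq0$, the
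resulting space is conjugate to a space of symmetric matrices by a diagonal
matrix.
\end{proof}

The following topological argument is a variant of those in \cite{FRS,Lax82}.

\begin{lem}\label{lem:topology}
If $\dim W\geq4$, then $W$ contains a matrix of rank one or a nonzero nilpotent
matrix.
\end{lem}

\begin{proof}
Suppose not, and let $S^2$ be the unit sphere in a three-dimensional space of
traceless matrices in $W$. For $A\in S^2$, the largest eigenvalue $\lambda$ is
positive and $A-\lambda I$ has rank two. So the eigenspace is a line that varies
continuously with $A$. As $S^2$ is simply connected, this line has a continuous
unit generator $a(A)$.

The vector $a(-A)$ is an eigenvector of $A$ with a negative eigenvalue, so it is
independent of $a(A)$. Hence
\[
a(A)+a(-A),\qquad a(A)-a(-A),\qquad a(A)\times a(-A)
\]
is a basis of $\R^3$. The first vector is even in $A$ and the other two are odd.
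So the trivial bundle of rank three on $\R\P^2$ is isomorphic to
$1\oplus L\oplus L$, where $L$ is the tautological line bundle. This is
impossible, because the second Stiefel--Whitney class of $1\oplus L\oplus L$ is
$w_1(L)^2\neq0$.
\end{proof}

\begin{lem}\label{lem:idempotent}
If $W$ is irreducible and $\dim W\geq4$, then $W$ contains an idempotent of rank
one.
\end{lem}

\begin{proof}
Let $Z\in W$ be nilpotent and let $A=(a_{ij})\in W$. The function $\tr(A+tZ)^2$ is
nonnegative and affine in $t$, so it is constant. The eigenvalues of $A+tZ$ are
therefore bounded, and the polynomial $\tr(A+tZ)^3$ is constant too. Thus
\begin{equation}\label{eq:traces}
\tr(ZA)=\tr(ZA^2)=\tr(Z^2A)=0.
\end{equation}
If $Z$ has rank one, we may take $Z=\EE_{13}$. Then $a_{31}=0$ and
$a_{32}a_{21}=0$ on $W$, so $W$ is reducible. Hence every matrix of rank one in
$W$ is a multiple of an idempotent, and it suffices to find one such matrix.

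By Lemma~\ref{lem:topology}, we may assume that $Z=\EE_{12}+\EE_{23}$ lies in $W$.
Now \eqref{eq:traces} gives $a_{31}=0$, $a_{32}=-a_{21}$ and
$a_{21}(a_{11}-a_{33})=0$. Since $W$ is irreducible, $a_{21}$ does not vanish
identically, so $a_{11}=a_{33}$. The elements of $W$ with $a_{11}=0$ thus have the
form
\[
\begin{pmatrix}0&b&z\\y&d&c\\0&-y&0\end{pmatrix},
\quad\text{with characteristic polynomial}\quad
\tau^3-d\tau^2-(b-c)y\tau+zy^2.
\]
They form a space of dimension at least three. It contains a matrix $Y$ with
$y=1$, and a matrix $B\notin\R Z$ with $y=0$.

Let $b,c,d,z$ now denote the entries of $B$. The matrix $B+tZ$ has rank one if
$(b+t)(c+t)=dz$. This equation has a real solution $t$ if $(b-c)^2+4dz\geq0$,
which is clear for $d=0$. For $d\neq0$ it follows from Hurwitz's theorem, since
\[
\lim_{y\to0}\ y^{-2}\det(y\mu I-B-yY)\ =\ -d\mu^2-(b-c)\mu+z
\]
is a limit of real-rooted polynomials in $\mu$.
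\end{proof}

Once $W$ contains $\EE_{11}$, hyperbolicity becomes a sign condition.

\begin{lem}\label{lem:residues}
Let $u,v\in\R^2$, and let $D$ be a real traceless $2\times2$ matrix. The matrix
$\left(\begin{smallmatrix}a&u^T\\v&D\end{smallmatrix}\right)$ has real eigenvalues
for all $a\in\R$ if and only if $D$ has real eigenvalues $\pm\kappa$ and
\[
u^T(\tau-D)^{-1}v\ =\ \frac{(u\cdot v)\,\tau+u^TDv}{\tau^2-\kappa^2}
\ =\ \frac{c_+}{\tau-\kappa}+\frac{c_-}{\tau+\kappa}
\quad\text{for some }c_\pm\geq0.
\]
For $\kappa\neq0$ we have $2c_\pm=u\cdot v\pm u^TDv/\kappa$. For $\kappa=0$ the
condition implies $u^TDv=0$.
\end{lem}

\begin{proof}
Put $h(\tau)=\tau-u^T(\tau-D)^{-1}v$. The characteristic polynomial is
$\det(\tau-D)\,(h(\tau)-a)$. If the condition holds, then $h$ maps the upper
half-plane to itself, so all the roots are real.

Conversely, suppose that the roots are real for all $a$. Dividing by $a$ and
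letting $a\to\infty$ shows that $D$ has real eigenvalues. The function $h$ takes
no real value on the upper half-plane. Its imaginary part is positive when that of
$\tau$ is large, so it is positive throughout. Hence the real poles of $h$ are
simple and have negative residues.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
A strictly hyperbolic system with $N\geq2$ has $\dim W=n+1$, and every nonscalar
element of $W$ has distinct eigenvalues. For $n\geq3$, this contradicts the bound
$\dim W\leq3$ when $N=2$, and Lemma~\ref{lem:topology} when $N=3$.

It remains to show that every hyperbolic space is good. By the results above, we
may assume that $N=3$, that $W$ is irreducible of dimension at least four, and
that $\EE_{11}\in W$. Then $W=\R I\oplus\R\EE_{11}\oplus W'$, where
$\dim W'\geq2$ and the elements of $W'$ have the form
\[
A=\begin{pmatrix}0&u^T\\v&D\end{pmatrix},\qquad\tr D=0.
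\]
We regard $u$, $v$ and $D$ as linear functions on $W'$.

Suppose that for each $A\in W'$ there is a positive definite $2\times2$ matrix $S$
such that $Sv=u$ and $SD$ is symmetric, with $S$ and $S^{-1}$ bounded
independently of $A$. Then $\diag(1,S)\,(A+a\EE_{11}+a'I)$ is symmetric for all
$a,a'\in\R$, so $W$ is uniformly diagonalizable. We look for such matrices $S$,
after perturbing $W'$ if necessary. By Lemma~\ref{lem:residues}, the blocks $D$
have real eigenvalues. So we may assume that the space $\DD$ of these blocks is
one of (i)--(iv).

\smallskip
\emph{Case (i): $\DD=0$.} Here $u\cdot v\geq0$ on $W'$, so $u+v$ vanishes only at
$A=0$. Adding $\eps(u+v)$ to both $u$ and $v$, with $\eps>0$, makes $u\cdot v$
positive definite on $W'$. Now take
$S=uu^T/(u\cdot v)+v^\perp(v^\perp)^T/|v|^2$. This matrix is positive definite,
continuous and homogeneous of degree zero on $W'\setminus\{0\}$.

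\smallskip
\emph{Case (ii): $\DD=\R\diag(1,-1)$.} Lemma~\ref{lem:residues} gives
$u_1v_1\geq0$ and $u_2v_2\geq0$ on $W'$. By irreducibility, none of these four
linear forms is zero. So $u_i=c_iv_i$ with $c_i>0$, and we take
$S=\diag(c_1,c_2)$.

\smallskip
\emph{Case (iii): $\DD$ is the plane of traceless symmetric matrices.} For a
nonzero vector $e\in\R^2$, let $H_e\subset W'$ be the hyperplane on which $e$ is
an eigenvector of $D$. Note that $H_e=H_{e^\perp}$. By Lemma~\ref{lem:residues}
and continuity,
\begin{equation}\label{eq:He}
(u\cdot e)(v\cdot e)\ \geq\ 0\quad\text{on }H_e.
\end{equation}

First suppose that $\dim W'\geq3$. Then some nonzero $A_0\in W'$ has $D=0$, and so
lies in every $H_e$. After transposing, we may assume that $v(A_0)\neq0$. Then
\eqref{eq:He} gives $u(A_0)=c\,v(A_0)$ with $c\geq0$. If $v(A_0)\cdot e\neq0$,
then \eqref{eq:He} shows that $u\cdot e$ is a multiple of $v\cdot e$ on $H_e$.
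Evaluating at $A_0$ shows that the factor is $c$. For generic $e$ this applies to
both $e$ and $e^\perp$, so $u=cv$ on $H_e$. These hyperplanes span $W'$, so $u=cv$
on $W'$. By irreducibility $c>0$, and we take $S=cI$.

Now suppose that $\dim W'=2$, so that $u$ and $v$ are linear functions of $D$. Put
$D_e=2ee^T-|e|^2I$. Every element of $\DD$ has this form, and
$D_{e^\perp}=-D_e$. Define the binary cubics
\[
U(e)=u(D_e)\cdot e\qquad\text{and}\qquad V(e)=v(D_e)\cdot e.
\]
If $U=0$, then $u(D_e)$ is orthogonal to both $e$ and $e^\perp$, so $u=0$. Thus
$u\mapsto U$ is an isomorphism between four-dimensional spaces, and we may perturb
$W'$ by perturbing $U$ and $V$.

By \eqref{eq:He} and irreducibility, $UV\geq0$ and neither cubic is zero. The
cubic $U$ has a real linear factor of odd multiplicity, which must also divide
$V$. The two quadratic cofactors have a nonnegative product. So either they are
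positive multiples of each other, or they are semidefinite of the same sign. In
the second case, we perturb them to be definite. In both cases, $\sigma=U/V$
extends to a positive continuous function on the unit circle. For $D$ a positive
multiple of $D_e$ with $|e|=1$, we take
\[
S\ =\ \sigma(e)\,ee^T+\sigma(e^\perp)\,e^\perp(e^\perp)^T.
\]

\smallskip
\emph{Case (iv): $\DD$ is upper triangular and contains $\EE_{12}$.} We reduce
this to Case~(iii) by changing the idempotent. Write
$D=\left(\begin{smallmatrix}\kappa&\nu\\0&-\kappa\end{smallmatrix}\right)$, so
that
\[
u^TDv\ =\ \kappa(u_1v_1-u_2v_2)+\nu u_1v_2.
\]
By Lemma~\ref{lem:residues}, this vanishes on $\ker\kappa$, while $\nu$ does not.
So $u_1$ or $v_2$ is a multiple of $\kappa$. Transposing and exchanging the last
two coordinates if necessary, we may assume that $u_1$ is. By irreducibility,
$u_1\neq0$ and $v_2\neq0$. After a diagonal conjugation $u_1=\kappa$, and the
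forms $\kappa$ and $\nu$ are independent. By Lemma~\ref{lem:residues} on the dense
set $\kappa\neq0$, hyperbolicity is equivalent to
\[
Q:=2\kappa v_1+\nu v_2\ \geq\ 0\qquad\text{and}\qquad v_2(2u_2-\nu)\ \geq\ 0.
\]
The nonnegative form $Q$ vanishes where $\kappa=\nu=0$, so its differential
vanishes there too. Hence $v_1$ and $v_2$ are linear combinations of $\kappa$ and
$\nu$. The second inequality says that $2u_2=\nu+cv_2$ with $c\geq0$. So $\kappa$
and $\nu$ are coordinates on $W'$.

Replace $(v_1,v_2,c)$ by $(v_1+\eps\kappa,\,v_2+\eps\nu,\,c+\eps)$ with $\eps>0$,
keeping the relation $2u_2=\nu+cv_2$. This preserves hyperbolicity, so we may
assume that $Q$ is positive definite and $c>0$. Then the coefficient of $\nu$ in
$v_2$ is positive. Conjugation by $I+t\EE_{23}$ replaces $\nu$ by $\nu-2t\kappa$
and leaves $\kappa$, $u_1$, $v_2$, $Q$ and $c$ unchanged. So we may assume that
$v_2=\beta\nu$ and $v_1=\alpha\kappa+\alpha'\nu$, with $\alpha,\beta>0$. Then $W$
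contains
\[
R=\begin{pmatrix}\alpha/2&1&0\\ \alpha&2&0\\0&0&0\end{pmatrix}
\qquad\text{and}\qquad
B=\begin{pmatrix}0&0&(1+c\beta)/2\\ \alpha'&0&1\\ \beta&0&0\end{pmatrix}.
\]
The matrix $R$ is a multiple of an idempotent of rank one. Its right kernel has
the basis $(2,-\alpha,0),(0,0,1)$, and its left kernel has the dual basis
$(2,-1,0)/(4+\alpha),(0,0,1)$. With respect to this idempotent, the $2\times2$
blocks of $\EE_{11}$ and $B$ are
\[
\begin{pmatrix}4/(4+\alpha)&0\\0&0\end{pmatrix}\qquad\text{and}\qquad
\begin{pmatrix}*&c\beta/(4+\alpha)\\2\beta&0\end{pmatrix}.
\]
A diagonal conjugation makes both symmetric, and their traceless parts are
independent. So the perturbed space is either reducible or covered by Case~(iii).
In both cases it is good.
\end{proof}

\section{The classification}\label{sec:main}

The preceding sections cover every type $(N,n,m)$.

\begin{thm}\label{thm:strict}
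The strictly hyperbolic systems are dense among the hyperbolic systems of type
$(N,n,m)$ if and only if $N=1$, or $n=1$, or $n=2$ and $m\leq 2$.
\end{thm}

\begin{proof}
Density holds in the three listed cases by Lemma~\ref{lem:nuij},
Proposition~\ref{prop:line} and Corollary~\ref{cor:plane}. In every other case
$N\geq2$, $n\geq2$, and $m\geq3$ or $n\geq3$. Then Theorem~\ref{thm:jordan}
applies unless $m=1$, $n\geq3$ and $N\in\{2,3\}$. For these last types there are
no strictly hyperbolic systems, by Theorem~\ref{thm:three}.
\end{proof}

\begin{thm}\label{thm:strong}
The strongly hyperbolic systems are dense among the hyperbolic systems of type
$(N,n,m)$ if and only if $N=1$, or $n=1$, or $n=2$ and $m\leq 2$, or $m=1$ and
$N\leq 3$.
\end{thm}

\begin{proof}
Density in the listed cases follows from Theorems~\ref{thm:strict} and
\ref{thm:three}. The remaining types are exactly those in
Theorem~\ref{thm:jordan}.
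\end{proof}

\section{Further questions}\label{sec:questions}

\subsection{Connected components}
Nuij also showed that the strictly hyperbolic monic forms of a given degree form a
connected set \cite{Nuij}. This fails for systems of type $(2,2,1)$. The traceless
parts of the two coefficient matrices form a basis of a plane on which $\tr A^2$
is positive definite, and the orientation of that basis cannot change along a
path.

\begin{question}
What are the connected components of the set of strictly hyperbolic systems of
type $(N,2,1)$?
\end{question}

\subsection{Complex coefficients}
All our systems have real coefficients. Over $\C$ the list is different, since the
Pauli matrices give a strictly hyperbolic system of type $(2,3,1)$.

\begin{question}
What are the analogues of Theorems~\ref{thm:strict} and \ref{thm:strong} for
systems with complex coefficients? In particular, is every complex hyperbolic
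system of type $(3,3,1)$ a limit of strictly hyperbolic ones?
\end{question}

\end{document}
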